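\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{times,a4wide,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\RR}{\operatorname{R}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ide}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm2}{Theorem}
\newtheorem{conj2}{Conjecture}
\theoremstyle{definition}
\newtheorem*{convention}{Conventions}

\begin{document}

\title{Integral cycles on double EPW sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
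Consider the subring of the Chow ring of a double EPW sextic generated by divisors, Chern classes and codimension-2 cycles fixed by the covering involution. With rational coefficients, it injects into cohomology in codimension 4 by Laterveer--Vial, and in codimension 3 by Laterveer. We prove an integral version: in codimension at least 3, the kernel of the cycle class map is killed by $24$. In particular, the Beauville--Voisin conjecture holds with coefficients in $\Z[1/6]$ for every smooth double EPW sextic. In codimension 2, we reduce injectivity to a statement on zero-cycles, and we prove it for the classes coming from constant cycle surfaces and from surfaces of geometric genus zero.
\end{abstract}

\maketitle

\section*{Introduction}

The theorem of Beauville and Voisin on products of divisors on a K3 surface \cite{BV} holds with integral coefficients, because the Chow groups of a K3 surface have no torsion. Its conjectural generalization to hyperK\"ahler varieties \cite{Beau,V08} is stated with rational coefficients. The distinction first matters for one-cycles on fourfolds, whose torsion can be infinite and can escape every cohomological invariant \cite{Sch,SoV}. In this note we bound the torsion relevant to the conjecture for O'Grady's double EPW sextics \cite{OG}. \emph{Chow groups have integral coefficients, unless they carry a subscript $\QQ$.}

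\subsection{The Beauville--Voisin conjecture with integral coefficients}

Let $X$ be a smooth double EPW sextic, with polarization $h$ and covering involution $\iota$. Write $\CH^2(X)^+$ for the group of $\iota$-invariant classes, and consider the subrings
\[
\BV^*(X):=\langle \CH^1(X),c_j(X)\rangle\ \subset\
\RR^*(X):=\langle \CH^1(X),\CH^2(X)^+,c_j(X)\rangle\ \subset\ \CH^*(X).
\]

\begin{conj2}[\cite{Beau,V08} for $\BV^*$, \cite{LV} for $\RR^*$]\label{conj}
The cycle class map is injective on $\RR^*(X)_\QQ$.
\end{conj2}

Ferretti \cite{Fe} proved injectivity on the $\QQ$-algebra generated by $h$ and the Chern classes. Laterveer and Vial \cite[Theorem 1]{LV} proved it on $\RR^4(X)_\QQ$, and Laterveer \cite{La} on $\RR^3(X)_\QQ$ and on all of $\BV^*(X)_\QQ$. See also \cite[Appendix A]{Maz} and \cite{LMV} for recent results on the rational Chow ring of $X$. Our main result is the following integral refinement.

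\begin{thm2}\label{main}
Let $X$ be a smooth double EPW sextic. The kernel of the cycle class map $\RR^i(X)\to H^{2i}(X,\Z)$ is zero for $i=4$, and is killed by $24$ for $i=3$. The kernel of $\BV^*(X)\to H^*(X,\Z)$ lies in codimension $3$ and is killed by $24$.
\end{thm2}

Thus the theorems of \cite{LV} and \cite{La} hold over $\Z[1/6]$, whatever the Picard lattice of $X$. The main ingredient is Proposition~\ref{anti}: the cycle $4(\Delta_X-\Gamma_\iota)$ vanishes on the square of a dense open subset of $X$. With rational coefficients, it is known that anti-invariant zero-cycles are supported on a surface; see \cite[Theorem 1]{LMV}. We obtain the explicit multiple by applying Beauville's Prym construction \cite{Prym} to the quadrics through a Gushel--Mukai fourfold.

In two cases the bound can be improved.

\begin{thm2}\label{special}
Let $X$ be a smooth double EPW sextic, and let $i\colon Z\hookrightarrow X$ be the fixed surface of $\iota$.
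\begin{enumerate}[(i)]
\item We have $h\cdot c_2(X)-5h^3=i_*(K_Z-3h|_Z)$, and this class is killed by $2$. If $X$ has Picard rank $1$, it generates the kernel of the cycle class map on $\BV^*(X)$.
\item Assume that $X$ is birational to the Hilbert square of a K3 surface $S$. Then the kernel on $\RR^3(X)$ is killed by $2$, and the kernel on $\BV^*(X)$ has order at most $2$. The latter is zero if $S$ is isomorphic to a quartic surface.
\end{enumerate}
\end{thm2}

\subsection{Cycles of codimension 2}

The open case of Conjecture~\ref{conj} is the vanishing of homologically trivial classes in $\CH^2(X)^+$. We show that this is again a question about zero-cycles.

\begin{thm2}\label{two}
Let $X$ be a smooth double EPW sextic and let $\gamma\in\CH^2(X)^+$. Assume that $\gamma\cdot\ell=0$ in $\CH^4(X)$ for every algebraically trivial, anti-invariant class $\ell\in\CH^2(X)$. Then a non-zero multiple of $\gamma$ lies in $\BV^2(X)$.

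The assumption holds for $\gamma=[\Sigma]+\iota^*[\Sigma]$ whenever $\Sigma\subset X$ is a constant cycle surface or a surface of geometric genus zero. The cycle class map is injective on the subgroup of $\RR^2(X)$ generated by $\BV^2(X)$ and all these classes.
\end{thm2}

For constant cycle surfaces, such an injectivity was predicted by Voisin \cite{V16}. The case of geometric genus zero uses the recent proof of Bloch's conjecture in the preprint \cite{OAI}; nothing else here depends on it.

The optimal statement would be the injectivity of $\RR^*(X)\to H^*(X,\Z)$, and we do not prove it. We cannot verify the assumption of Theorem~\ref{two} for an arbitrary homologically trivial $\gamma$, and we do not know whether the torsion permitted by Theorems~\ref{main} and~\ref{special} occurs.

\begin{convention}
Varieties are over $\C$, unless another field is indicated. We write $\Delta_X$ for the diagonal and $\Gamma_\iota$ for the graph of $\iota$. A cycle on a product is \emph{decomposable} if it is a sum of exterior products. An irreducible surface in $X$ is a \emph{constant cycle surface} if all its points are rationally equivalent in $X$. Its geometric genus is that of a resolution.
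\end{convention}

\section{Torsion one-cycles on fourfolds}

We recall what is known in general about torsion cycles.

\begin{theorem}[Bloch \cite{Bl}, Roitman, Merkurjev--Suslin \cite{MS}; see also \cite{CSS}]\label{bloch}
For smooth projective varieties $V$ there are homomorphisms
\[
\lambda^k\colon \CH^k(V)_{\mathrm{tors}}\to H^{2k-1}(V,\QQ/\Z)
\]
that commute with the action of correspondences. They are injective for $k\le 2$ and for $k=\dim V$.
\end{theorem}

In particular, all the $\lambda^k$ are injective when $\dim V\le3$. This has the following consequence, in the spirit of \cite{BS} and \cite{V12}.

\begin{lemma}\label{kill}
Let $V$ be a smooth projective fourfold with $H^5(V,\QQ/\Z)=0$. Assume that $\Gamma\in\CH^4(V\times V)$ restricts to zero on $U\times U$, for some dense open subset $U\subset V$. Then $\Gamma_*z=0$ for every torsion class $z\in\CH^3(V)$.
\end{lemma}

\begin{proof}
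By localization, we may assume that $\Gamma$ is an irreducible subvariety which does not dominate one of the two factors. Let $T$ be a resolution of its image in that factor, so that $\dim T\le3$. Then $\Gamma$ lifts birationally to $T\times V$ or to $V\times T$. Accordingly, $\Gamma_*$ factors, by means of correspondences, through $\CH^3(T)$ or through $\CH_1(T)$. Since $\lambda^3(z)=0$, the image of $z$ in this intermediate group vanishes by Theorem~\ref{bloch}.
\end{proof}

\section{The integral Chow ring of double EPW sextics}

\subsection{Geometry and known results}

Let $V_6$ be a vector space of dimension $6$, and set $F_v:=v\wedge\bigwedge^2V_6$ for $v\in\PP(V_6)$. Let $A\subset\bigwedge^3V_6$ be a Lagrangian subspace without decomposable vectors, such that $\dim(A\cap F_v)\le2$ for all $v$. The EPW sextic is
\[
Y:=\{v\in\PP(V_6): A\cap F_v\neq0\}.
\]
We use the following results of O'Grady \cite{OG}. The singular locus $Y_{\mathrm{sing}}$ is the smooth surface where $\dim(A\cap F_v)=2$, and $Y$ has transversal $A_1$-singularities along it. The projective dual $Y^\vee$ is the EPW sextic of $A^\perp$. There is a double cover $f\colon X\to Y$, \'etale outside $Y_{\mathrm{sing}}$, where $X$ is a hyperK\"ahler fourfold of K3$^{[2]}$-type. This is what we call a smooth double EPW sextic. The fixed surface $Z$ of $\iota$ maps isomorphically onto $Y_{\mathrm{sing}}$. The class $h=f^*c_1(\OO(1))$ has square $2$ for the Beauville--Bogomolov form $q$, and
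\begin{equation}\label{refl}
\iota^*D=q(D,h)\,h-D\qquad\text{for all }D\in\CH^1(X).
\end{equation}

The ring $H^*(X,\Z)$ is torsion-free and concentrated in even degrees \cite{Mar}. By Theorem~\ref{bloch}, the group $\CH^k(X)$ is therefore torsion-free for $k\ne3$. Moreover, Lemma~\ref{kill} applies to $X$.

\begin{theorem}[Laterveer--Vial \cite{LV}, Laterveer \cite{La}]\label{rational}
The cycle class map is injective on $\BV^*(X)_\QQ$, and on $\RR^k(X)_\QQ$ for $k\ge3$.
\end{theorem}

To prove Theorem~\ref{main}, we have to bound the order of a torsion class $z\in\RR^3(X)$. We treat $z+\iota^*z$ and $z-\iota^*z$ separately.

\subsection{The invariant part}

The following is an integral form of \cite[Remark 1.3]{LV}.

\begin{proposition}\label{inv}
For every $\gamma\in\CH^2(X)^+$ we have
\[
12\,h\cdot\gamma=\deg(h^2\cdot\gamma)\,h^3\quad\text{in }\CH^3(X).
\]
\end{proposition}

\begin{proof}
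Consider the refined pull-back of the diagonal of $\PP^5$ to $X\times X$. It is a cycle class of dimension $3$ on $\Delta_X\cup\Gamma_\iota$, so it can be computed after removing the surface $\Delta_X\cap\Gamma_\iota$. On the complement, $X\times_{\PP^5}X$ is smooth, and the excess bundle is the pull-back of the normal bundle $\OO(6)$ of $Y$. The excess intersection formula \cite[Theorem 6.3]{F} gives
\[
6\,(h\times X)\cdot(\Delta_X+\Gamma_\iota)=\sum_{k=1}^4h^k\times h^{5-k}\quad\text{in }\CH^5(X\times X).
\]
Let both sides act on $\gamma$.
\end{proof}

\subsection{The anti-invariant part}

\begin{proposition}\label{anti}
The class $4(\Delta_X-\Gamma_\iota)$ restricts to zero on the square of a dense open subset of $X$.
\end{proposition}

Fix a hyperplane $H=\PP(V_5)$ corresponding to a general point of $Y^\vee$, and write $\Af^5=\PP(V_6)\setminus H$. By Debarre--Kuznetsov \cite[Theorems 3.10 and 3.16, Proposition 3.13]{DK}, there is a smooth Gushel--Mukai fourfold $W\subset\PP^8$, whose space of quadratic equations is $V_6$, with the following properties:
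\begin{itemize}
\item the quadrics in $V_5$ cut out a fivefold $M=\operatorname{Gr}(2,5)\cap\PP^8$;
\item for $v\in\Af^5$, the quadric $Q_v$ has corank $\dim(A\cap F_v)$, and $W=M\cap Q_v$ as schemes.
\end{itemize}
Since $W$ is smooth of dimension $\dim M-1$, each $Q_v$ with $v\in\Af^5$ is smooth along $W$. We also fix a line $\ell_0\subset W$; see \cite[Section 4]{DK2} for its existence. Let
\[
\cQ:=\{(v,p)\in\Af^5\times\PP^8: p\in Q_v\}.
\]

\begin{lemma}\label{total}
The variety $\cQ$ is smooth of dimension $12$, and $\CH_4(\cQ_K)=0$ for every field extension $K$ of $\C$.
\end{lemma}

\begin{proof}
The equation of $\cQ$ is affine-linear in $v$. Hence the projection $\cQ\to\PP^8$ is an affine bundle of rank $4$ over $\PP^8\setminus M$, has empty fibers over $M\setminus W$, and has fiber $\Af^5$ over $W$. Smoothness is clear over $\PP^8\setminus M$, and over $W$ it follows from the smoothness of $Q_v$ along $W$.

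We have $\CH_4(\Af^5\times W_K)=0$. By localization and \cite[Proposition 1.9]{F}, the group $\CH_4(\cQ_K)$ is thus a quotient of $\CH_0((\PP^8\setminus M)_K)$. The latter vanishes because $M$ has a rational point.
\end{proof}

Put $Y^\circ:=Y\setminus(H\cup Y_{\mathrm{sing}})$. For $v\in Y^\circ$, the quadric $Q_v$ is a cone over a smooth quadric of dimension $6$, so it contains two families of $4$-planes. These families define an \'etale double cover $Y'\to Y^\circ$, whose involution we denote by $\iota'$. We do not yet assume that $Y'$ is connected.

\begin{lemma}\label{prym}
The class $4(\Delta_{Y'}-\Gamma_{\iota'})$ restricts to zero on the square of a dense open subset of $Y'$.
\end{lemma}

\begin{proof}
The line $\ell_0$ avoids the vertex of $Q_v$. The $4$-planes of $Q_v$ containing $\ell_0$ therefore correspond to the lines of a smooth quadric surface, and those in a given family are parameterized by a smooth conic. A smooth conic has a point over an \'etale algebra of degree $2$. It follows that there are
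\begin{itemize}
\item an open subset $U\subset\Af^5\setminus Y_{\mathrm{sing}}$ meeting $Y$,
\item an \'etale double cover $\nu\colon T\to Y'_U$,
\item a $\PP^4$-bundle $p\colon\Lambda\to T$ and a proper morphism $r\colon\Lambda\to\cQ_U$,
\end{itemize}
such that $r$ embeds the fiber $\Lambda_t$ as a $4$-plane of the family $\nu(t)$. Here the subscript $U$ denotes restriction over $U$. Define
\[
\Theta:=(p\times p)_*(r\times r)^*[\Delta_{\cQ_U}]\ \in\ \CH_4(T\times T).
\]
We compute this class in two ways.

First, let $\eta$ be a generic point of $T$, with residue field $K$. The restriction of $\Theta$ to $\eta\times T$ is $p_*r^*[\Lambda_\eta]$, where $[\Lambda_\eta]\in\CH_4((\cQ_U)_K)$. It vanishes by Lemma~\ref{total}. So $\Theta$ is supported over a nowhere dense closed subset of the first factor.

Second, $\Theta$ is a linear combination of the components of $T\times_UT$, which is finite \'etale over $Y_U$. The coefficient at a point $(t,t')$ above $v$ can be computed after restricting to a smooth curve $C\subset U$ transverse to $Y$ at $v$. It is the intersection number of $\Lambda_t$ and $\Lambda_{t'}$ in the eightfold $\cQ_C$. This eightfold is smooth along $Q_v$: smoothness of $\cQ$ at the vertex of $Q_v$ means that the discriminant vanishes to order one at $v$. The exact sequence
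\[
0\to N_{\Lambda_t/\cQ_C}\to\OO(1)^{\oplus4}\oplus\OO\to\OO(2)\to0
\]
shows that $\Lambda_t^2$ is the coefficient of $\xi^4$ in $(1+\xi)^4/(1+2\xi)$, which is $1$. The union of two suitable $4$-planes from opposite families is a linear section of $Q_v$. Its intersection number with $\Lambda_t$ is zero, because $Q_v$ is a fiber of $\cQ_C\to C$. The coefficient is therefore $1$ if $\nu(t)=\nu(t')$, and $-1$ otherwise. As $\nu\times\nu$ has degree $4$, we obtain
\[
(\nu\times\nu)_*\Theta=4(\Delta_{Y'}-\Gamma_{\iota'})\quad\text{on }Y'_U\times Y'_U .
\]
Comparing the two computations proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{anti}]
It suffices to identify $Y'$ with $X^\circ:=f^{-1}(Y^\circ)$ over $Y^\circ$.

Suppose that $Y'$ is disconnected. By Lemma~\ref{prym}, four times the diagonal of a resolution $\widehat Y$ of $Y$ then vanishes on the square of a dense open subset. This forces $H^{4,0}(\widehat Y)=0$. But the square of the symplectic form is $\iota$-invariant, and descends to a non-zero holomorphic form on $\widehat Y$. So $Y'$ is connected.

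By biduality, $H$ is tangent to the smooth locus of $Y$ at a single point. Moreover, $H$ does not contain $Y_{\mathrm{sing}}$, because $Y^\vee$ lies in no hyperplane. The ample divisor $f^{-1}(H)$ is thus smooth in codimension $1$. Being connected and Cohen--Macaulay, it is integral. It follows that the units on $X^\circ$ are constant, and that $\Pic(X^\circ)=\Pic(X)/\Z h$. This group is torsion-free since $h$ is primitive. By the Kummer sequence, every \'etale double cover of $X^\circ$ is trivial. In particular, the connected double cover $Y'\to Y^\circ$ splits over $X^\circ$, so it is isomorphic to $X^\circ\to Y^\circ$.
\end{proof}

Together with Lemma~\ref{kill}, the proposition gives information on all torsion one-cycles, whether or not they lie in $\RR^3(X)$.

\begin{corollary}\label{four}
Every torsion class $z\in\CH^3(X)$ satisfies $4(z-\iota^*z)=0$. \qed
\end{corollary}

\subsection{Proof of Theorem~\ref{main}}

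By Theorem~\ref{rational}, all the kernels in the statement consist of torsion classes. They therefore vanish in codimension different from $3$.

We claim that for every $z\in\RR^3(X)$ there is a class $\gamma\in\CH^2(X)^+$ such that
\begin{equation}\label{sym}
z+\iota^*z=h\cdot\gamma .
\end{equation}
Since $c_2(X)$ is invariant, there are three kinds of generators to consider. If $z=c_3(X)$, then $z+\iota^*z=2c_3(X)=0$, because $T_X$ is self-dual. If $z=D\cdot\beta$ with $\beta\in\CH^2(X)^+$, then \eqref{refl} allows us to take $\gamma=q(D,h)\beta$. If $z=D_1D_2D_3$, we put $k_j=q(D_j,h)$ and take
\begin{multline*}
\gamma=k_1D_2D_3+k_2D_1D_3+k_3D_1D_2\\
-h\,(k_1k_2D_3+k_1k_3D_2+k_2k_3D_1)+k_1k_2k_3\,h^2 .
\end{multline*}
As polynomials in $h$ and the $D_j$, we have $h\gamma=\prod D_j+\prod(k_jh-D_j)$. This gives \eqref{sym}, and it shows that $\gamma$ is fixed by the substitution \eqref{refl}. The claim is proven.

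Now let $z\in\RR^3(X)$ be torsion. Then $h\cdot\gamma$ is torsion, so $\deg(h^2\cdot\gamma)=0$. Proposition~\ref{inv} gives $12(z+\iota^*z)=0$. With Corollary~\ref{four}, we conclude that
\[
24z=12(z+\iota^*z)+12(z-\iota^*z)=0 .
\]
This proves Theorem~\ref{main}. \qed

\subsection{Ferretti's relation with integral coefficients}

The relation $h\cdot c_2(X)=5h^3$ holds rationally by \cite{Fe}. We identify its integral defect by comparing the cotangent bundles of $X$ and $\PP^5$, as in Ferretti's computation of $c_2(X)$.

\begin{proof}[Proof of Theorem~\ref{special}(i)]
Let $N$ be the normal bundle of $Z$ in $X$, so that $c_1(N)=K_Z$, and put $\kappa:=K_Z-3h|_Z$. Near a point of $Z$, the map $X\to\PP^5$ is analytically
\[
(s,t,x,y)\mapsto(s,t,x^2,xy,y^2).
\]
The normal bundle of $Y_{\mathrm{sing}}$ in $\PP^5$ is thus $\operatorname{Sym}^2N$. Taking first Chern classes gives $3K_Z=K_Z+6h|_Z$, that is, $2\kappa=0$.

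The same local description gives an exact sequence
\[
0\to\OO_X(-6h)\to f^*\Omega_{\PP^5}\to\Omega_X\to\mathcal C\to0,
\]
where $\mathcal C$ is locally generated by $dx,dy$, with relations $x\,dx$, $y\,dy$ and $x\,dy+y\,dx$. Hence $\mathcal C$ is an extension of $i_*N^\vee$ by $i_*\det N^\vee$. For a vector bundle $G$ of rank $r$ on $Z$, Riemann--Roch without denominators \cite[\S15.3]{F} gives
\[
c_2(i_*G)=-r[Z],\qquad c_3(i_*G)=i_*\bigl(2c_1(G)-rK_Z\bigr).
\]
Therefore, up to codimension $3$,
\[
c(\Omega_X)=\frac{(1-h)^6}{1-6h}\,c(\mathcal C)=(1+15h^2+70h^3)(1-3[Z]-7i_*K_Z).
\]
On the other hand, $c_3(X)=0$. Indeed, on $\PP(T_X)$ the symplectic bundle $T_X$ has a filtration whose quotients are $\OO(-1)$, a rank-$2$ bundle with trivial determinant, and $\OO(1)$; and pull-back to $\PP(T_X)$ is injective. We deduce that
\[
c_2(X)=15h^2-3[Z],\qquad 70h^3=7i_*K_Z .
\]
The class $w:=h\cdot c_2(X)-5h^3=10h^3-3h\cdot[Z]$ thus satisfies $7w=7i_*\kappa$, and so $14w=0$. Proposition~\ref{inv}, applied to $c_2(X)-5h^2$, then gives $12w=0$. Hence $2w=0$ and $w=i_*\kappa$.

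If $X$ has Picard rank $1$, then $\BV^3(X)$ is generated by $h^3$ and $w$. This proves the last assertion.
\end{proof}

\subsection{Towards injectivity in codimension 2}

Since $\CH^2(X)$ and $\CH^4(X)$ are torsion-free, we may use rational coefficients throughout this subsection. We start from two relations coming from the geometry of conics on Gushel--Mukai fourfolds.

\begin{theorem}[Zhang \cite{Zh}, Laterveer {\cite[\S\S2.6--2.7]{La}}]\label{quad}
On a very general double EPW sextic $X$, there is a symmetric class $I\in\CH^2(X\times X)_\QQ$ such that $I+(\iota\times\ide)^*I$ is decomposable, and
\[
I^2=a\,\Gamma_\iota+I\cdot P+P'
\]
with $a\in\QQ^*$ and with $P,P'$ decomposable.
\end{theorem}

\begin{proposition}\label{square}
On every smooth double EPW sextic $X$, there are finitely many numbers $a_k\in\QQ$ and classes $L_k\in\CH^2(X\times X)_\QQ$, anti-invariant in each variable, such that
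\[
\gamma-\sum_ka_k\,(L_k^2)_*\gamma\ \in\ \QQ h^2+\QQ c_2(X)\qquad\text{for all }\gamma\in\CH^2(X)^+_\QQ .
\]
\end{proposition}

\begin{proof}
Consider the family of double EPW sextics over a Zariski neighborhood of $A$ in the Lagrangian Grassmannian. Let $X_F\to Y_F$ be its generic fiber, where $F$ is the function field of the base. We first show that
\begin{equation}\label{generic}
\CH^2(X_F)^+_\QQ=\QQ h^2+\QQ[Z]=\QQ h^2+\QQ c_2(X_F).
\end{equation}
The universal smooth locus of the sextic is open in the variety of triples $(v,[\alpha],A')$, where $A'$ is Lagrangian and $0\ne\alpha\in A'\cap F_v$. This variety is a Lagrangian Grassmann bundle over a projective bundle over $\PP^5$. Its rational Chow ring is generated by divisors and by the Chern classes of the tautological bundle $A'$. That bundle is trivial on the generic fiber, so the rational Chow ring of the smooth locus of $Y_F$ is generated by divisors. By \eqref{refl}, it is generated by $h$. Localization along $Z$ gives \eqref{generic}.

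The geometric generic fiber is isomorphic, as a scheme, to a very general complex fiber. So Theorem~\ref{quad} applies to it, its Picard rank is $1$, and its codimension-2 cycles are homologous to combinations of $h^2$ and $c_2$. Let $L$ be the component of $I$ that is anti-invariant in each variable. Then $I-L$ is decomposable. We project the quadratic relation onto the classes invariant in each variable. As there are no anti-invariant divisors, the terms linear in $L$ disappear. We are left with
\[
\tfrac12(\Delta+\Gamma_\iota)=a^{-1}L^2+B,
\]
where $B$ is decomposable with invariant factors. The part of $B$ of bidegree $(2,2)$ can be written as
\[
h^2\times\beta_1+c_2\times\beta_2+\sum_j n_j\times b_j,
\]
with the $n_j$ homologically trivial.

All these data and identities are defined over a finite Galois extension of $F$. Average the identity over the Galois group. This replaces $L^2$ by an average of squares $L_k^2$, and, by \eqref{generic}, it replaces $\beta_1$ and $\beta_2$ by combinations of $h^2$ and $c_2$. Now specialize to $X$ \cite[\S20.3]{F}. The terms $n_j\times b_j$, and the terms of $B$ of other bidegrees, act as zero on $\CH^2(X)_\QQ$. The proposition follows.
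\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $L$ be one of the $L_k$, and consider the correspondence
\[
\Psi:=(p_{13})_*\bigl(p_{21}^*L\cdot p_2^*\gamma\cdot p_{23}^*L\bigr)\ \in\ \CH^2(X\times X)_\QQ .
\]
Its restriction to the diagonal is $(L^2)_*\gamma$. For a point $x\in X$, the class $L^*[x]=\frac12L^*([x]-[\iota x])$ is anti-invariant and algebraically trivial. By assumption, $\Psi_*[x]=L_*(\gamma\cdot L^*[x])=0$.

By Bloch--Srinivas \cite{BS}, the class $\Psi$ is supported on $D\times X$ for some divisor $D$. It thus comes from a divisor on $\widetilde D\times X$, where $\widetilde D$ is a resolution of $D$. Since $\Pic^0(X)=0$, we get
\[
\Psi=\beta\times X+\sum_jD_j\times D_j'
\]
with divisor classes $D_j,D'_j$. As $\Psi$ is anti-invariant in the second variable, antisymmetrizing this expression removes its first term. So $(L^2)_*\gamma$ is a sum of products of divisors, and $\gamma\in\BV^2(X)_\QQ$ by Proposition~\ref{square}.

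Next, let $g\colon\widetilde\Sigma\to X$ be a resolution of a surface $\Sigma\subset X$, and let $\ell$ be as in the statement. Since $H^3(X)=0$, the class $\ell$ has trivial Abel--Jacobi invariant, so $g^*\ell$ lies in the Albanese kernel of $\widetilde\Sigma$. If $\Sigma$ is a constant cycle surface, then $g_*g^*\ell=0$, because $g^*\ell$ has degree zero. If $p_g(\widetilde\Sigma)=0$, then the Albanese kernel vanishes by \cite{OAI}. In both cases $[\Sigma]\cdot\ell=0$, and the same holds for $\iota(\Sigma)$.

The last assertion follows from Theorem~\ref{rational}, since $\CH^2(X)$ is torsion-free.
\end{proof}

\section{Hilbert squares of K3 surfaces}

\subsection{A torsion-free group of one-cycles}

Let $S$ be a projective K3 surface. Let $\tau\colon\widetilde{S\times S}\to S\times S$ be the blow-up of the diagonal, and let $\rho\colon\widetilde{S\times S}\to S^{[2]}$ be the quotient map. Denote by $e\colon E\hookrightarrow\widetilde{S\times S}$ the exceptional divisor, and by $\pi\colon E\to S$ its projection. The Picard group of $S^{[2]}$ is generated by the classes $L_{[2]}:=\rho_*\tau^*(L\times S)$, for $L\in\Pic(S)$, and by a class $\delta$ with $2\delta=\rho_*[E]$. Let $\mathcal R$ be the image of the homomorphism
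\begin{align*}
\bigl(\CH_0(S)\otimes\Pic(S)\bigr)\oplus\CH_0(S)&\longrightarrow\CH^3(S^{[2]}),\\
(a\otimes L,\,b)&\longmapsto\rho_*\bigl(\tau^*(a\times L)+e_*\pi^*b\bigr).
\end{align*}

\begin{proposition}\label{hilb}
The group $\mathcal R$ is torsion-free. It contains $L_{[2]}\cdot\gamma$ and $2\delta\cdot\gamma$ for all $L\in\Pic(S)$ and all $\gamma\in\CH^2(S^{[2]})$.
\end{proposition}

\begin{proof}
The source of the homomorphism is torsion-free, so for the first assertion it suffices to prove injectivity. Let $(\sum a_k\otimes L_k,b)$ be in the kernel, where the $L_k$ form a basis of $\Pic(S)$. Applying $\tau_*\rho^*$ gives $\sum(a_k\times L_k+L_k\times a_k)=0$. Letting this correspondence act on divisors, we find $\sum\deg(L_k\cdot L)\,a_k=0$ for all $L$. Hence all $a_k$ vanish. Then $2e_*\pi^*b=0$, and $b=0$ by the blow-up formula.

The group $\Pic(S)$ is generated by rational curves, by the theorem of Bogomolov--Mumford \cite[Chapter 13]{Huy}, and cycles on $\PP^1\times S$ are decomposable. Therefore the one-cycles $\Delta_*L$ and $(L\times S)\cdot\beta$, for $\beta\in\CH^2(S\times S)$, are decomposable. Their images under $\rho_*\tau^*$ lie in $\mathcal R$.

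Let $\xi=c_1(\OO_E(1))$. The group $\CH_1(E)$ is generated by $\pi^*\CH_0(S)$ and $\xi\cdot\pi^*\Pic(S)$. Since $K_S=0$, the key formula \cite[Proposition 6.7]{F} gives $e_*(\xi\cdot\pi^*L)=\tau^*\Delta_*L$. Hence $\rho_*e_*\CH_1(E)\subset\mathcal R$, and in particular $2\delta\cdot\gamma\in\mathcal R$.

Finally, write $\rho^*\gamma=\tau^*\beta+e_*\beta'$. By the projection formula,
\[
L_{[2]}\cdot\gamma\ \in\ \rho_*\tau^*\bigl((L\times S)\cdot\beta\bigr)+\rho_*e_*\CH_1(E)\ \subset\ \mathcal R .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{special}(ii)}

By Rie\ss\ \cite[Theorem 3.2 and Lemma 4.4]{Rie}, birational projective hyperK\"ahler varieties have isomorphic integral Chow rings, by an isomorphism that preserves Chern classes. The kernels in question are torsion groups by Theorem~\ref{rational}, and $c_3=0$ as shown above. We may therefore work with torsion classes in $\CH^1(S^{[2]})\cdot\CH^2(S^{[2]})$. Twice such a class lies in $\mathcal R$, and so vanishes by Proposition~\ref{hilb}. This proves the assertion on $\RR^3(X)$.

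Let $o\in\CH_0(S)$ be the Beauville--Voisin class, so that $c_2(S)=24o$ \cite{BV}. The exact sequence
\[
0\to\rho^*\Omega_{S^{[2]}}\to\Omega_{\widetilde{S\times S}}\to\OO_E(-E)\to0
\]
and the formula for the Chern classes of a blow-up give
\[
\rho^*c_2(S^{[2]})=24\,\tau^*(o\times S+S\times o)-3E^2.
\]
Since $\CH^2(S^{[2]})$ is torsion-free, it follows that $c_2(S^{[2]})=24\,\rho_*\tau^*(o\times S)-3\delta^2$. By Proposition~\ref{hilb},
\[
\BV^3(S^{[2]})\subset\mathcal R+\Z\delta^3\qquad\text{and}\qquad2\delta^3\in\mathcal R .
\]
The torsion subgroup of $\BV^3(S^{[2]})$ thus injects into $(\mathcal R+\Z\delta^3)/\mathcal R$, which has order at most $2$.

Suppose now that $S\subset\PP^3$ is a quartic, with hyperplane class $L$. The tautological rank-$2$ bundle $G=\OO_S(L)^{[2]}$ is a quotient of $\OO^{\oplus4}$. The kernel has rank $2$, so $c_1(G)^3=2c_1(G)c_2(G)$, and this class lies in $\mathcal R$. As $c_1(G)=L_{[2]}-\delta$, we obtain $\delta^3\in\mathcal R$. Hence $\BV^3(S^{[2]})$ is torsion-free. \qed

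\end{document}
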